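# Exact Recovery in the Geometric Block Model: A Phase Transition at Dimension $\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geometric block model (GBM), every vertex has a hidden position on the sphere $S^t$ and one of two labels. Two vertices are joined when their distance is below a radius that depends on whether their labels agree. Galhotra, Mazumdar, Pal and Saha determined, for fixed $t$ and up to constant factors, when the labels can be recovered from the graph. We find the sharp threshold when the dimension grows, on both sides of $t\asymp\log n$.

Let the edge probabilities within and across communities be $\frac{a\log n}{n}$ and $\frac{b\log n}{n}$. If $1\ll t\ll\log n$, the threshold is $\min\{a-b,\frac{a+b}{2}\}=1$. If $t\gg\log n$, it is $\sqrt a-\sqrt b=\sqrt2$, as in the stochastic block model, and it is attained in polynomial time. For all parameters strictly between the two curves, recovery changes from possible to impossible at a dimension of order $\log n$. The main tools are a local rigidity theorem for the hidden positions and a resilient form of connectivity for random annulus graphs.

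## 1 Introduction

Random graphs with communities are usually built in one of two ways. In the stochastic block model (SBM), edges are independent given the labels. With two balanced communities and edge probabilities $\frac{a\log n}{n}>\frac{b\log n}{n}$, its exact recovery threshold is $\sqrt a-\sqrt b=\sqrt2$ [2, 19]. In a spatial model, edges come from the proximity of latent feature vectors.

**The Geometric Block Model.** The GBM of Galhotra, Mazumdar, Pal and Saha [10, 11, 12] places the vertices uniformly on $S^t$. Vertices with equal labels are joined within distance $r_s$, and vertices with different labels within distance $r_d<r_s$. Given the positions, only pairs at distance between $r_d$ and $r_s$ carry information. These pairs form a *random annulus graph*. In [11], its connectivity is combined with triangle counting to give order-optimal recovery in every fixed dimension.

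**The GBM in Growing Dimension.** The model on $S^t$ is motivated by networks with many latent features. If $t\to\infty$ while $n$ and the edge probabilities stay fixed, it becomes the SBM. **Up to what dimension does the hidden geometry help to find the communities, and by how much?**

We show that the critical dimension has order $\log n$, and we determine the threshold on either side. The reason is a count of degrees of freedom. A vertex has $t$ coordinates and $\Theta(\log n)$ edges. If $t\gg\log n$, its position can be adjusted to absorb a change of label. If $t\ll\log n$, the graph determines the local geometry well enough to expose the annulus. The geometry stops affecting the threshold long before it disappears: at this density, triangles detect a random geometric graph for all $t\ll\log^6n$ [17].

**Related Work.** Sharp thresholds are known for spatial block models of fixed dimension in which the positions are *observed* [1, 4, 13, 14]. In growing dimension, [16] and [9] give recovery guarantees without sharp constants for a different model, the Gaussian mixture block model. For graphs without communities, Bangachev and Bresler [5] identify the average degree, up to logarithmic factors, as the dimension above which a geometric graph can be sandwiched between Erdős–Rényi graphs. At our density their coupling needs $t\gg\log^5n$. Local resilience of random geometric graphs in fixed dimension is studied in [8].

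We borrow three ideas. Refining a rough labeling by a vote is standard for the SBM [2, 19]. Self-avoiding paths were used for the SBM in [18]. Describing a set by a small random sample is in the spirit of Sapozhenko's container method [20].

Section 2 states the results. Section 3 derives recovery below dimension $\log n$ from two main lemmas, whose proofs are in Sections 6 and 7. Section 4 proves the necessary conditions, and Section 5 proves recovery at the SBM threshold.

## 2 Main Results

**Definition 2.1 (Geometric Block Model).** Fix $a>b>0$ and put $p=\frac{a\log n}{n}$, $q=\frac{b\log n}{n}$. Let $r_s,r_d$ be the Euclidean radii of caps of normalized measure $p,q$ in $S^t\subset\mathbb R^{t+1}$. Each of $n$ vertices independently receives a uniform point $Z_v=(X_v,\sigma_v)$ of $\Omega=S^t\times\{\pm1\}$. The graph $G$ joins $u$ and $v$ if $|X_u-X_v|\le r_s$ and $\sigma_u=\sigma_v$, or if $|X_u-X_v|\le r_d$.

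This is the model of [11], with independent labels in place of an exact bisection. Our $a,b$ parametrize probabilities rather than radii.

**Definition 2.2 (Exact Recovery).** Let $\mathrm{suc}(n,t)$ be the largest probability with which an estimator that sees only $G$ and the parameters outputs $\sigma$ or $-\sigma$.

Define
$$I_{\rm geo}=\min\Big\{a-b,\frac{a+b}2\Big\},\qquad I_{\rm sbm}=\frac{(\sqrt a-\sqrt b)^2}{2}<I_{\rm geo}.$$

**Theorem 1 (Threshold below dimension $\log n$).** If $t\to\infty$, $t=o(\log n)$ and $I_{\rm geo}>1$, then $\mathrm{suc}(n,t)=1-n^{-\Omega(1)}$. If $I_{\rm geo}<1$, then $\mathrm{suc}(n,t)\to0$ for every $t=t(n)$.

**Theorem 2 (Threshold above dimension $\log n$).** Let $t/\log n\to\infty$. If $I_{\rm sbm}<1$, then $\mathrm{suc}(n,t)=n^{-\Omega(1)}$. If $I_{\rm sbm}>1$, a polynomial-time algorithm recovers the partition with probability $1-o(1)$.

**Theorem 3 (The critical dimension).** Let $I_{\rm geo}>1$. There are $t_0,c,C>0$, depending only on $a,b$, such that:

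1. If $I_{\rm sbm}>1$, then $\mathrm{suc}(n,t)\to1$ whenever $t\ge t_0$.
2. If $I_{\rm sbm}<1$, then $\mathrm{suc}(n,t)\to1$ for $t_0\le t\le c\log n$, and $\mathrm{suc}(n,t)\to0$ for $t\ge C\log n$.

| $b$ | 0.25 | 1 | 2 | 4 |
|---|---|---|---|---|
| Critical $a$ for $1\ll t\ll\log n$ | 1.75 | 2 | 3 | 5 |
| Critical $a$ for $t\gg\log n$ | 3.66 | 5.83 | 8 | 11.66 |

Two questions remain open. For $t=O(\log n)$ we do not show that our estimators run in polynomial time. For $t\asymp\log n$ we only confine the threshold between the two curves.

**Notation and standard facts.** Write
$$\Delta=\log n,\quad r=r_s,\quad \tau=1-r^2/2,\quad \bar p=\tfrac{p+q}2,\quad \lambda=\tfrac{a-b}{a+b}.$$
Constants $c,C$ may change from line to line, and "w.h.p." means with probability $1-n^{-\Omega(1)}$. Uniform probability measure on $S^t$ or $\Omega$ is $\mu$. The set of points of $\Omega$ adjacent to $z$ is $\mathcal N(z)$. A *walk* is the Markov chain with transition density $K(z,z')=\mathbf 1\{z'\in\mathcal N(z)\}/\bar p$.

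We have $K=K_+(x,x')+\sigma\sigma'K_-(x,x')$, where $K_\pm\ge0$ have masses $1$ and $\lambda$. Kernels invariant under orthogonal maps and the label flip commute. Let $Q_k$ be the Gegenbauer polynomials of $S^t$ with $Q_k(1)=1$ [21]. On spherical harmonics of degree $k$, the kernel $K_\pm$ has eigenvalue $\int K_\pm(x,y)Q_k(\langle x,y\rangle)\,d\mu(y)$. We write $\lambda_k$ for the eigenvalue of $K_+$. Its multiplicity $d_k$ is nondecreasing in $k$.

The inner product of uniform points has density proportional to $(1-s^2)^{(t-2)/2}$. Comparing shifted densities shows that its upper tail $F$ satisfies
$$F(s')\le F(s)\exp\Big(-\frac{(t-2)(s'^2-s^2)}{2(1-s^2)}\Big),\qquad 0\le s\le s'.\tag{1}$$
Apply this to a cap centered in the direction $x+x'$, with $s'=2s/|x+x'|$. It gives
$$\mu\{y:\langle x,y\rangle\ge s,\ \langle x',y\rangle\ge s\}\le F(s)\exp\Big(-\frac{(t-2)s^2|x-x'|^2}{8(1-s^2)}\Big).\tag{2}$$

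For a cap $\mathcal W$ of angular radius $R\le\pi$ and a Lipschitz function $f$,
$$\min_y\int_{\mathcal W}|f-y|\,d\mu\le \frac{CR}{\sqrt t}\int_{\mathcal W}|\nabla f|\,d\mu.\tag{3}$$
Indeed, a rotation-invariant log-concave law on $\mathbb R^t$ has Poincaré constant at most $C\,\mathbb E|x|^2/t$ [7]. For log-concave laws, the $L^1$ Poincaré constant is at most a universal multiple of the square root of the Poincaré constant [15]. Apply this to the density proportional to $(\sin|x|/|x|)^{t-1}\mathbf 1\{|x|\le R\}$, and use that the exponential map is 1-Lipschitz.

## 3 Recovery Below Dimension $\log n$

In this section and in Sections 6 and 7, $t\to\infty$ and $t=o(\Delta)$.

### 3.1 Local coordinates

Let $V(y)$ be the measure of a cap of radius $y$. Since $V'(y)\propto y^{t-1}(1-y^2/4)^{(t-2)/2}$, the derivative $d\log V/d\log y$ is at most $t$, and is $(1+o(1))t$ for $y=o(1)$. Also $r\to0$ and $\Delta\sim t\log(1/r)$.

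For $x,y\in S^t$, define the *height* $h=h(x,y)$ and the vector $\zeta=\zeta(x,y)\perp x$ by
$$y=\Big(\tau-\frac{r^2}{t}h\Big)x+\frac r{\sqrt t}\,\zeta .$$
The caps of radii $r_s$ and $r_d$ are $\{h\le0\}$ and $\{h\le-\gamma\}$, where $\gamma\to\log(a/b)$. The *annulus graph* joins the pairs with $-\gamma<h\le0$. The bounds on $V$ give
$$\mu\{h\le H\}\le p\max\{e^H,e^{H/2}\}\qquad\text{for all }H.\tag{4}$$

Fix $H$. On $\{h\le H\}$, the vector $\zeta$ is rotation invariant and has length $O(\sqrt t)$, so it is sub-Gaussian. Uniformly over bounded $\xi\perp x$, the image of $\mu/p$ on this set under $(h,\langle\zeta,\xi\rangle)$ is asymptotic to $e^h\,dh\otimes N(0,|\xi|^2)$. Put
$$h^\xi=h-\langle\zeta,\xi\rangle+|\xi|^2/2,$$
which plays the role of the height seen from a slightly displaced center. With $Y\sim N(0,|\xi|^2)$,
$$\mu\{h\le H,\ h^\xi\le y\}/p=\mathbb E\min\{e^H,e^{y+Y-|\xi|^2/2}\}+o(1).\tag{5}$$
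The expectation is at most $e^y$ and tends to $e^y$ as $H\to\infty$.

Let $\nu=\min\{t,1/r\}\to\infty$ and $\rho=\nu^{-1/8}$. Two points are *close* if their distance is less than $\rho r$. Note that $t\log\nu=O(\Delta)$ and $t\rho^2\ge t^{3/4}$.

**Lemma 4.** Fix $H\ge0$. The following hold w.h.p.

(a) Every vertex is close to $O(\Delta/(t\log\nu))$ vertices, itself included. Two vertices that are not close have $O(\Delta t^{-3/4})$ vertices within distance $r$ of both.

(b) Let $\Gamma(x)=\Delta^{-1}\max_{|e|=1}\sum(1+|h|+|\langle\zeta,e\rangle|)$, where the sum is over the $X_u\ne x$ with $h(x,X_u)\le H$. Then $\Gamma(X_v)\le C$ for all $v$, and $\int\Gamma\,\mathbf 1\{\Gamma>C\}\,d\mu\le n^{-2}$.

*Proof.* The binomial counts in (a) have means $O(\Delta\rho^{t/2})$ and, by (2), $O(\Delta e^{-ct^{3/4}})$. Use $\Pr(\mathrm{Bin}\ge j)\le(e\cdot\text{mean}/j)^j$ and a union bound.

In (b), restricting $e$ to a $\frac12$-net of size $5^t$ loses a factor of two. By (4) and the sub-Gaussian bound, a small constant multiple of each sum has exponential moment $e^{O(\Delta)}$. Hence $\Pr(\Gamma(x)>y)\le e^{(C-cy)\Delta}$. A union bound and Markov's inequality finish the proof. ∎

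### 3.2 Sufficient condition for recovery

Our estimator draws $Z'=(X',\sigma')$ from the conditional law of $Z$ given $G$, and outputs $\sigma'$. The two configurations have the same law and produce the same graph. In particular, whatever holds w.h.p. for $Z$ also holds w.h.p. for $Z'$. Primes denote quantities computed in $Z'$.

**Lemma 5 (Local rigidity).** Let $a+b>2$. There is $C_0=C_0(a,b)$ such that the following holds w.h.p. for any fixed $H\ge0$ and $\epsilon>0$. For every vertex $v$ there is $\xi\perp X_v$ with $|\xi|\le C_0$ and
$$|h(X'_v,X'_u)-h^\xi(X_v,X_u)|\le\epsilon$$
for all but $\epsilon\Delta$ of the vertices $u$ with $h(X_v,X_u)\le H$.

Call $v$ *$\epsilon$-regular* if every intersection $A$ of the cap of radius $r$ about $X_v$ with at most three half-spaces contains $n\mu(A)\pm\epsilon\Delta$ other vertices.

**Lemma 6 (Resilient connectivity).** There is $\epsilon_0=\epsilon_0(a,b)>0$ such that the following hold w.h.p. for any fixed $0<\epsilon\le\epsilon_0$.

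(a) Every vertex has $o(\Delta/t)$ irregular vertices within distance $4r$.

(b) In every partition of the regular vertices into two nonempty classes, some vertex has more than $\epsilon_0\Delta$ annulus neighbors in the other class.

*Proof of the positive part of Theorem 1.* Choose $H$ large, then $\epsilon_1$ small, and then $\epsilon$ much smaller.

Let $v$ be regular, with $\xi$ as in Lemma 5. A vertex in the region $\{h\le-\gamma,\ h^\xi>1\}$ is adjacent to $v$. It therefore has $h'\le0$ and is an exception in Lemma 5. If $|\xi|\ge\epsilon_1$, this region has measure at least $c(\epsilon_1)p$, which contradicts regularity. Hence $|\xi|<\epsilon_1$.

The part of the annulus on which $h^\xi\notin(\epsilon-\gamma,-\epsilon]$ now has measure $O(\epsilon_1)p$. So all but $\epsilon_0\Delta$ annulus neighbors $u$ of $v$ are also annulus neighbors in $Z'$. For these, the presence or absence of the edge gives $\sigma_u\sigma_v=\sigma'_u\sigma'_v$. By Lemma 6(b), after a global flip, $\sigma'=\sigma$ on all regular vertices.

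Suppose that $\sigma'_v\ne\sigma_v$ for some $v$. Move its $\xi$ to the nearest point of an $\epsilon^3$-net of the ball of radius $C_0$ in $X_v^\perp$. The net has size $e^{O(t)}=n^{o(1)}$. By Lemmas 4(b), 5 and 6(a), all but $3\epsilon\Delta$ vertices $u$ of height at most $H$ satisfy $\sigma'_u=\sigma_u$ and $|h'-h^\xi|\le2\epsilon$. No such vertex lies in
$$\{\sigma=\sigma_v,\ h\le0,\ h^\xi>2\epsilon-\gamma\}\ \cup\ \{\sigma\ne\sigma_v,\ -\gamma<h\le H,\ h^\xi\le-2\epsilon\},$$
since it would be adjacent to $v$ in exactly one configuration.

By (5), each of these two sets has measure at least $(p-q)/2$, up to an arbitrarily small multiple of $p$. Since $a-b>1$, their union has measure at least $(1+c)\Delta/n$, with $c=c(a,b)>0$. It contains at most $3\epsilon\Delta$ vertices with probability at most $n^{-1-c/2}$. A union bound over $v$ and the net completes the proof. ∎

## 4 Necessary Conditions for Recovery

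We may assume that the estimator is deterministic. Let $\mathcal S$ be the event that it succeeds. Suppose that random variables $R_v\ge0$ satisfy, for both signs $y$,
$$\mathbb E\big[R_v\mathbf 1\{\sigma_v=y\}\,\big|\,G,(Z_u)_{u\ne v}\big]\le\Pr\big(\sigma_v=-y\,\big|\,G,(Z_u)_{u\ne v}\big).\tag{6}$$
Then $\mathbb E[R_v\mathbf 1_{\mathcal S}]$ is at most the probability that the output, up to sign, is wrong exactly at $v$. These events are disjoint. Therefore, for every $T>0$,
$$\Pr(\mathcal S)\le\Pr\Big(\sum_vR_v<T\Big)+1/T.\tag{7}$$

### 4.1 The condition in every dimension

*Proof of the negative part of Theorem 1.* If $a-b<1$, let $U_v$ be the annulus about $X_v$, with both labels allowed. Otherwise let $U_v=\mathcal N(Z_v)$. Its measure $m_0\asymp p$ satisfies $e^{nm_0}\le n^{1-c}$.

Count the vertices of a given label for which $U_v$ contains no other vertex. The mean tends to infinity. Since $\mathbb E\mu(U_u\cap U_v)\le p^2$, convexity gives
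$$\mathbb Ee^{n\mu(U_u\cap U_v)}\le1+p^2e^{nm_0}/m_0=1+o(1).$$
So the second moment is asymptotic to the squared mean, and the count tends to infinity in probability.

In the first case, the indicator of an empty annulus satisfies (6), and (7) applies. In the second case, there are unboundedly many isolated vertices of each label. They are exchangeable given $G$, so $\Pr(\mathcal S)\to0$. ∎

### 4.2 The condition above dimension $\log n$

*Proof of the negative part of Theorem 2.* Here $t\tau^2\asymp\Delta$. Put $k=2\lfloor\sqrt{ab}\,\Delta/2\rfloor$. By Stirling's formula, a vertex $v$ has exactly $k/2$ neighbors of each label with probability $n^{-I_{\rm sbm}+o(1)}$.

On this event, list their positions $y_1,\dots,y_k$ by label and then by index. Let $\Sigma$ be their Gram matrix and $s=(\langle X_v,y_i\rangle)_i$. Let $s'$ be $s$ with its two halves exchanged. Put $\delta=s'-s$ and $\Theta=\Sigma-ss^{\top}$. Call $v$ *ambiguous* if also
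$$|\delta|^2\le C/t,\qquad |s|^2\le Ck^2/t,\qquad\|\Theta-\mathrm{Id}\|\le C\sqrt{k/t}.$$
These conditions have conditional probability at least $1/2$. Indeed, by (1), $s_i-\tau$ has an exponential tail on the scale $1/(t\tau)$. Moreover, $\Theta$ is the Gram matrix of vectors of lengths $\sqrt{1-s_i^2}$ with independent uniform directions in $X_v^\perp$.

**Exchanging the inner products.** The *slice* $\{x\in S^t:\langle x,y_i\rangle=s_i\ \forall i\}$ is a sphere of dimension $t-k$ and radius $\varrho(s)=(1-s^\top\Sigma^{-1}s)^{1/2}$. For uniform $x$, the vector of inner products has density proportional to $\varrho^{t-k-1}$.

Put $\theta=s^\top\Theta^{-1}s=O(k^2/t)$. The Sherman–Morrison formula gives $\varrho(s)^2=1/(1+\theta)\gg1/\Delta$ and
$$\frac{\varrho(s')^2}{\varrho(s)^2}=1-2\delta^\top\Theta^{-1}s-(1+\theta)\,\delta^\top\Sigma^{-1}\delta=1+o(k/t).$$
Here we used $\delta^\top s=-|\delta|^2/2$, $|\delta||s|=O(k/t)$ and $\Sigma\succeq\Theta$. Thus the ratio of the densities at $s'$ and $s$ is $n^{o(1)}$.

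A point of the slice of $s$ with label $\sigma_v$ is adjacent to all $k$ neighbors. So is a point of the slice of $s'$ with label $-\sigma_v$. Let $A_v$ and $A'_v$ be $n^{(a+b)/2}$ times the fractions of these two labeled slices that are adjacent to no further vertex, ignoring $v$ itself. Set
$$R_v=\big(\varrho(s')/\varrho(s)\big)^{t-k-1}A'_v/A_v,$$
and set all three variables to zero if $v$ is not ambiguous. Integrating over each slice and changing variables from $s$ to $s'$ proves (6).

**Moments.** Condition on an ambiguous $v$ and its neighbors. The other points are independent and uniform outside $\mathcal N(Z_v)$. Take one or two independent uniform points of the slices. Except with probability $e^{-ct}=n^{-\omega(1)}$, they are at distance at least $\varrho(s)/3$ from each other and from $X_v$. By (2), their neighborhoods and $\mathcal N(Z_v)$ then overlap in measure $o(p)$. So, conditionally,
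$$\mathbb EA'_v=n^{o(1)},\qquad\mathbb E(A'_v)^2\le n^{o(1)},\qquad\mathbb EA_vA'_v\le n^{o(1)}.\tag{8}$$

Write $1-I_{\rm sbm}=4\epsilon$ and $Y=\sum_vA'_v$, so that $\mathbb EY=n^{4\epsilon+o(1)}$. The maximum degree is at most $\Delta^2$ except with probability $n^{-\omega(1)}$. Thus pairs at graph distance at most two contribute $n^{o(1)}\mathbb EY$ to $\mathbb EY^2$, by (8).

The other pairs have disjoint stars. For a prescribed star and a point $z'$ of its second slice, the other vertices must avoid $U=\mathcal N(Z_v)\cup\mathcal N(z')$. For two stars, the joint avoidance probability is at most $(1+n^{-c})e^{n\mu(U\cap\tilde U)}$ times the product of the individual probabilities. Rotate one star uniformly. Except with probability $e^{-ct}$, its two centers are at distance at least $1$ from those of the other star, and then $n\mu(U\cap\tilde U)\le n^{-c}$ by (2).

Hence $\mathbb EY^2\le(1+n^{-c})(\mathbb EY)^2$, and $Y\ge\mathbb EY/2$ w.h.p. By (8), the vertices with $A_v>n^\epsilon$ contribute at most $n^{3\epsilon+o(1)}$ to $\mathbb EY$. Therefore $\sum_vR_v\ge n^{2\epsilon}$ w.h.p., and (7) finishes the proof. ∎

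## 5 Recovery at the Threshold of the Stochastic Block Model

In this section $t\ge c\Delta$ for an arbitrary fixed $c>0$. Then $\tau$ is bounded away from $1$, and $t\tau^2\to\infty$. Laplace's formula states that $Q_k(s)=\mathbb E(s+i\sqrt{1-s^2}\,Y)^k$, where $Y$ is a coordinate of a uniform point of $S^{t-1}$. Together with (1), it shows that the eigenvalues of $K$ in degree $k\ge1$ have modulus at most
$$(\tau+o(1))^k+o(1),\qquad\text{uniformly in }k.\tag{9}$$

A *classifier trained on* a vertex set $U$ is a function $\chi:\Omega\to\{\pm1\}$ whose value at $z$ is computed from $G[U]$ and the neighbors of $z$ in $U$. It can be evaluated at every vertex outside $U$. Its *error set* is $E=\{(x,\sigma):\chi(x,\sigma)\ne\sigma\}$, after a suitable global choice of sign.

**Lemma 7.** Let $L$ be a large constant and $m=\lceil L/\bar p\rceil$. Some classifier trained on $2m$ vertices has $\mu(E)=O(L^{-1/4})$ with probability $1-o(1)$. It can be found in polynomial time if $t/\Delta\to\infty$.

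*Proof.* Take disjoint sets $U,U'$ of size $m$. Let $K_0$ be the kernel $K-1$. For $f\in\{\pm1\}^U$ put $\phi_f=\frac1m\sum_{u\in U}f_uK_0(\cdot,Z_u)$. By the minimax theorem,
$$\max_f\inf_{|\psi|\le1}\|\phi_f-K_0\psi\|_1\le\sup_{|\psi|\le1}\Big(\frac1m\sum_{u\in U}|K_0\psi(Z_u)|-\|K_0\psi\|_1\Big).$$
Symmetrization and contraction bound the expectation of the right side by $C\,\mathbb E\|\phi_f\|_1$ for uniformly random $f$, which is $O(L^{-1/2})$.

The same argument applies to $U'$. For a fixed 1-Lipschitz function $\Psi$, it bounds the expectation of
$$\max_f\Big|\frac1m\sum_{w\in U'}\Psi(\phi_f(Z_w))-\int\Psi(\phi_f)\,d\mu\Big|$$
by $O(L^{-1/2})$. For the true labels $f$, we also have $\mathbb E\|\phi_f-\lambda\sigma\|_1=O(L^{-1/2})$. All three random quantities have variance $O(1/m)$ by the Efron–Stein inequality. So they are $O(L^{-1/2})$ with probability $1-o(1)$. We take $\chi=\operatorname{sign}\phi_f$ for a suitable $f$.

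If $t/\Delta\to\infty$, maximize $\sum_{w\in U'}|\phi_f(Z_w)|$ within a constant factor, which takes polynomial time [3]. Then $\|\phi_f\|_1\ge c\lambda$. Since $\tau\to0$, (9) shows that $\phi_f$ is within $O(L^{-1/2})$ in $L^1$ of a multiple of $\sigma$. This proves the claim in this case.

In general, minimize $\sum_{w\in U'}\big||\phi_f(Z_w)|-\lambda\big|$. Then $|\phi_f|$ is within $O(L^{-1/2})$ of $\lambda$ in $L^1$. Let $\varphi$ be the part of degree at most $L$ of the approximating function $K_0\psi$. By (9), $\|\phi_f-\varphi\|_1=O(L^{-1/2})$ and $\|\nabla\varphi\|_2\le C\sqrt t$, with $C$ independent of $L$.

Clip $\varphi$ to $[-\lambda/2,\lambda/2]$. The gradient of the clipped function is supported on a set of measure $O(L^{-1/2})$. By (3) and Cauchy–Schwarz, on each copy of $S^t$ its sign is constant outside measure $O(L^{-1/4})$. The two signs differ because $\int\phi_f\,d\mu=0$. ∎

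The errors of this classifier might be concentrated in one region. The next lemma spreads them out.

**Lemma 8.** For every small fixed $\epsilon>0$, some classifier trained on at most $\epsilon n$ vertices satisfies $K\mathbf 1_E(Z_v)\le4\epsilon$ for all other vertices $v$, with probability $1-o(1)$.

*Proof.* For a classifier $\chi$, let $B=\{K\mathbf 1_E>\epsilon\}$. Label $m$ fresh vertices by $\chi$, and let $\chi^+(z)$ be the majority label of the fresh neighbors of $z$. For $z\notin B$, the vote has mean at least $L(\lambda-2\epsilon)$ in the correct direction and variance $O(L)$. So it errs with probability at most $\epsilon/4$ when $L$ is large.

By (2), the neighborhoods of two independent points of $\mathcal N(z)$ overlap in measure $o(p)$ with probability $1-o(1)$. Their votes are then asymptotically independent. Chebyshev's inequality gives, with probability $1-o(1)$,
$$\mu(B^+)\le\mu\{K\mathbf 1_B>\epsilon/2\}+o(1).$$
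Split $K\mathbf 1_B$ at a large fixed degree. For the high part use (9). For the low part use the dimension-free inequality $\|\cdot\|_4\le C_k\|\cdot\|_2$ for spherical polynomials of degree at most $k$ [6]. For every $\eta>0$ we obtain
$$\mu(B^+)\le\eta\,\mu(B)+C_\eta\,\mu(B)^2+o(1),$$
where $C_\eta$ does not depend on $L$.

Start from Lemma 7 with $L$ large, and perform $T$ rounds. With probability $1-o(1)$ we get $\mu(B)\le\delta_T+o(1)$, where $\delta_T>0$ and $\delta_T^{1/T}\to0$. Call the result *good at $z$* if $\mu(E)\le1/10$ and $z\notin B$. Since $\mu(E)\le\epsilon+\mu(B)$, symmetry shows that it is good at any fixed $z$ with probability at least $1-2\delta_T$.

With $\epsilon n/2$ vertices we can train $M\ge c\epsilon\Delta/(TL)$ independent copies. For large $T$, the probability that more than $M/4$ of them are not good at $z$ is at most $2^M(2\delta_T)^{M/4}\le n^{-2}$. Align the signs of the copies with the first one by comparing them on $\epsilon n/2$ further vertices. With probability $1-o(1)$, this aligns all copies having $\mu(E)\le1/10$.

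Output the majority of the copies. Suppose that three quarters of them are good at $z$. At any error of the majority, at least $M/4$ of these good copies err. Such points form at most a $4\epsilon$ fraction of $\mathcal N(z)$. ∎

*Proof of the positive part of Theorem 2.* Label the vertices outside the training set by Lemma 8. Then relabel each by the majority of its neighbors outside the training set. Given the training set and $Z_v$, the other vertices vote independently. If $K\mathbf 1_E(Z_v)\le4\epsilon$, each votes correctly with probability $p_1\ge p/2-4\epsilon\bar p$ and wrongly with probability $p_2\le q/2+4\epsilon\bar p$. By Chernoff's bound, the vote fails with probability at most
$$\exp\big(-((1-\epsilon)n-1)(\sqrt{p_1}-\sqrt{p_2})^2\big)\le n^{-I_{\rm sbm}+O(\epsilon)}=o(1/n).$$
Repeat with a disjoint training set, and align the two outputs on their common vertices. This recovers the partition for every $t\ge c\Delta$, and takes polynomial time if $t/\Delta\to\infty$. ∎

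*Proof of Theorem 3.* Suppose that no $t_0,c$ guarantee recovery for $t_0\le t\le c\Delta$. Then for every $j$ there are arbitrarily large $n$ and $t\in[j,\Delta/j]$ with $\mathrm{suc}(n,t)\le1-1/\Delta$. A diagonal sequence contradicts Theorem 1. In the same way, the negative part of Theorem 2 yields $C$. If $I_{\rm sbm}>1$, the range $t\ge c\Delta$ is covered by the preceding proof. ∎

## 6 Local Rigidity: Details

We estimate inner products by counting paths through a set of vertices that has constant average degree. There is room for $\Theta(\Delta)$ disjoint sets of this kind. A majority over them turns failure probability $o(1)$ into $n^{-\omega(1)}$.

### 6.1 The transition kernel

Put $\ell=4\lceil t\nu\rceil$ and $\eta=\nu^{-1/2}$. Let $K^j$ be the $j$-step density, $g_j=\bar p\sup K^j$ and $g=g_\ell$. Call a degree $k$ *low* if $|\lambda_k|\ge1-\eta$. Define
$$\kappa_j(s)=\bar p\sum_{k\text{ low}}d_k\lambda_k^jQ_k(s),\qquad\kappa=\kappa_\ell,\qquad\beta=\kappa'(1).$$

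**Lemma 9.** The low eigenvalues are positive, and $g^{1/\ell}\to1$. Moreover:

(a) For $\ell/2\le j\le\ell$, we have $\bar pK^j(z,z')=\kappa_j(\langle x,x'\rangle)+O(e^{-t}g)$.

(b) For $1\le j\le\ell$, we have $g_j\le2g^{j/\ell}$. For $3\le j\le\ell/2+1$, we have $g_j\le e^{-ct}g^{j/\ell}$.

(c) We have $|\kappa'_{\ell-j}|\le(1-\eta)^{-j}\beta$, $\ |\kappa''|=o(\beta/r^2)$, and $\beta r^2\ge c\,\ell^{-1}e^{-5t/\nu}g$.

*Proof.* Let $\alpha_k=Q_k'(1)=k(k+t-1)/t$. On $[-1,1]$ we have $|Q'_k|\le\alpha_k$ and $|Q''_k|\le\alpha_k^2$. For $k\ge1$, the function $y(\theta)=Q_k(\cos\theta)$ solves
$$y''+(t-1)\cot\theta\,y'+t\alpha_ky=0.$$
So $y^2+y'^2/(t\alpha_k)$ is nonincreasing on $[0,\pi/2]$. When $u=\alpha_k(1-\cos\theta)\le\frac12$, Taylor's formula bounds this quantity by $1-\frac{3u}4+\frac{2u}t\le1-\frac u2$. Hence
$$Q_k(s)^2\le1-\tfrac12\min\{\alpha_k(1-s),\tfrac12\}\qquad(0\le s\le1).$$
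Most steps of the walk have $1-s\ge r^2/4$, so low degrees satisfy $\alpha_kr^2=O(\eta)$. We also always have $\lambda_k\ge1-\alpha_kr^2/2$. This proves positivity and the first two claims of (c).

The sequence $g_j$ is nonincreasing, with $g_1=g_2=1$. For even $j$,
$$g_j=\bar p\int K^{j/2}(z,\cdot)^2\,d\mu=\bar p\operatorname{tr}K^j,$$
which is log-convex in $j$. By Cauchy–Schwarz, $g\ge\bar p/V(\ell r)\ge\max\{\bar p,\ell^{-t}/2\}$. Thus $\log(1/g)=O(t\log\nu)=o(\ell)$. The eigenvalues omitted from $\kappa_j$, including all those of $K_-$, contribute at most $(1-\eta)^{j-2}g_2\le e^{-t\sqrt\nu}$ when $j\ge\ell/2$. This proves (a).

A step lands within $r/2$ of a given point with probability at most $e^{-ct}$. Together with (2), this gives $g_3\le e^{-ct}$. By (a) and the bound $\alpha_kr^2=O(\eta)$, we have $\bar pK^{\ell/2}\ge g_{\ell/2}/2$ at distances up to $2r$. Therefore
$$g\ge\frac{V(2r)}{4\bar p}\,g_{\ell/2}^2\ge e^{ct}g_{\ell/2}^2.$$
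Log-convexity on $[2,\ell]$ and on $[4,\ell/2]$, with monotonicity for odd $j$, proves (b).

Finally, $\beta r^2/\kappa(1)$ is the average of $\alpha_kr^2$ over low degrees with weights $d_k\lambda_k^\ell$, and $\kappa(1)\sim g$. Let $k_0$ be the largest $k$ with $\alpha_kr^2\le1/\ell$. All $k\le k_0$ are low and have $\lambda_k^\ell\ge\frac12$. If $k_0\ge1$, the degrees $k\ge k_0/2$ therefore carry a constant fraction of the weight, and they have $\alpha_kr^2\ge1/(16\ell)$. If $k_0=0$, all nonzero degrees have $\alpha_kr^2>1/\ell$. Degree $1$ is low and has weight at least $e^{-\ell r^2}\ge e^{-5t/\nu}$, while degree $0$ has weight $1$. Both cases give (c). ∎

### 6.2 Counting paths

A quantity is *negligible*, written $\mathrm{neg}$, if it is $O(e^{-ct\rho^2})$. It stays negligible after multiplication by $\ell^{O(1)}e^{O(t/\nu)}$. By Lemma 9(c), this includes any fixed power of $tg/(\beta r^2)$.

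A *block* is a set of $m=\lceil2/\bar p\rceil$ vertices. Put $L=m\bar p\ge2$. Let $u,w$ lie outside the block, and condition on $Z_u,Z_w$.

- An *$N$-system* is a sequence of $\ell-1$ distinct block vertices, viewed as a path from $u$ to $w$.
- A *$W$-system* is a sequence of $2t$ distinct block vertices, viewed as two paths of length $t$ starting at $u$ and at $w$.

The weight of a system is the product of $K$ over its edges. Let $N(u,w)$ be $\bar p$ times the average weight of an $N$-system. Let $W(u,w)$ be the average weight of a $W$-system. Both are functions of $G$, and $\mathbb EN=\bar pK^\ell(Z_u,Z_w)$, $\mathbb EW=1$. The role of $W$ is to cancel the fluctuations of $N$ that arise near the two ends. Write
$$\theta=\kappa(\langle X_u,X_w\rangle),\qquad D=\frac{\kappa(1)-\theta}{\beta r^2}\ge0.$$

**Lemma 10.** For pairs $u,w$ that are not close, there are variables $\tilde N,\tilde W$ with $\mathbb E|N-\tilde N|\le\mathrm{neg}\cdot g$ and $\mathbb E|W-\tilde W|\le\mathrm{neg}$, such that:

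(a) If no two of $u,w,u_1,w_1$ are close, then each of $\tilde N/g,\tilde W$ at $(u,w)$ has negligible covariance with each of them at $(u_1,w_1)$, given the four points.

(b) $\mathbb E\tilde W^2=O(1)$ and $\mathbb E(\tilde N-\theta\tilde W)^2\le C\beta^2r^4(1+D)$. If $|X_u-X_w|=O(r)$, the last bound improves to $C\beta^2r^4/t$.

*Proof.* Call a system *clean* if consecutive vertices are not close, and all nonconsecutive pairs other than $\{u,w\}$ are at distance more than $r$. Define $\tilde N,\tilde W$ by giving weight zero to systems that are not clean.

**First moments.** A walk of $j$ steps ends within $r$ of a given point with probability at most $2g_{j+1}$. For $2\le j\le\ell/2$ this is at most $\mathrm{neg}\cdot g^{j/\ell}$. By (2), the latter bound also holds for $j=1$ if the point is not close to the start.

Consider two vertices $j$ steps apart on an $N$-system. We bound the contribution to $\mathbb EN$ from the event that they violate cleanliness, using that invariant kernels commute.

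- For $j\le\ell/2$, move these steps to the start. The contribution is at most $C\rho^{t/2}g_{\ell-1}$ if $j=1$, and at most $\mathrm{neg}\cdot g^{j/\ell}g_{\ell-j}$ otherwise.
- For $\ell/2<j<\ell$, bound the kernel of these steps by $g_j/\bar p$. The other steps form a walk of length $\ell-j$ from $Z_u$ that must end within $r$ of $X_w$.

Each contribution is at most $\mathrm{neg}\cdot g$. The same bound holds for systems with a block vertex within $r$ of a prescribed point that is close to neither $X_u$ nor $X_w$: apply the walk estimate from the nearer end. For $W$-systems, the walk estimate gives these statements directly, without the factor $g$.

**Second moments.** Expand a product of two variables over pairs of systems $(P,P_1)$. Group the pairs by the pattern of coincidences among their block vertices. Suppose that $i$ block vertices are shared. These and the two prescribed ends cut $P_1$ into edges shared with $P$, free tails (in a $W$-system), and other pieces, which we call *excursions*.

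A given pattern occurs for a fraction $(1+\mathrm{neg})m^{-i}$ of the pairs. A shared edge gives an extra factor $1/\bar p$, and a free tail integrates to one. So, given the points of $P$ and ignoring whether $P_1$ is clean, $P_1$ contributes the factor
$$(1+\mathrm{neg})\,L^{-i}\prod_{\text{excursions}}\bar pK^j(z,z'),$$
where $j$ is the length of an excursion and $z,z'$ are its ends.

Each term of the product is at most $2g^{j/\ell}$. If $P_1$ is an $N$-system, the lengths sum to at least $\ell-i-1$, so $L^{-i}\prod g^{j/\ell}\le2(2/3)^ig$.

A term gains a further negligible factor if $3\le j\le\ell/2$, or if $j=2$ and its ends are not close. It vanishes if $j=1$ and its ends are more than $r$ apart. Since $P$ is clean, at most three excursions escape these cases. One may have length above $\ell/2$. In (a), two may join $u_1$ or $w_1$ to a block vertex of $P$ within distance $r$. In that event $P$ itself supplies a negligible factor, by the first-moment estimate.

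There are $\ell^{O(e+1)}$ patterns with $e$ excursions, since a pattern is determined by the endpoints and directions of its shared segments. Summing over $e$, we may discard every pattern that has an excursion of length at most $\ell/2$. In (a) only the disjoint pattern remains, which proves (a).

In (b), patterns with $i\ge t$ are also negligible. In those that remain, the systems share their first $i_1$ edges at $u$, their first $i_2$ edges at $w$, and nothing else. Dropping cleanliness costs a negligible amount, by the first-moment estimate. Let $Y,\hat Y$ be the positions of independent walks from $Z_u,Z_w$, and write $i=i_1+i_2$. We obtain $\mathbb E\tilde W^2=\sum L^{-i}+\mathrm{neg}$ and
$$\mathbb E(\tilde N-\theta\tilde W)^2=\sum_{i_1+i_2<t}L^{-i}\,\mathbb E\big(\kappa_{\ell-i}(\langle Y_{i_1},\hat Y_{i_2}\rangle)-\theta\big)^2+\mathrm{neg}\cdot g^2.\tag{10}$$
Each expectation in (10) is a variance, because $\mathbb E\kappa_{\ell-i}(\langle Y_{i_1},\hat Y_{i_2}\rangle)=\theta$.

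The $Q_k$ are positive definite, so $\mathsf d_i(x,y)=(\kappa_{\ell-i}(1)-\kappa_{\ell-i}(\langle x,y\rangle))^{1/2}$ is a pseudometric. It satisfies $\mathsf d_i^2\le(1-\eta)^{-i}\mathsf d_0^2$, and $\mathsf d_0^2\le\beta|x-y|^2$. The walks move a total distance at most $ir$. By the triangle inequality, the variance is at most $Ci^4(1-\eta)^{-2i}\beta^2r^4(1+D)$.

For one step $Y_1$ from $x$, the local coordinates give
$$\|\langle Y_1,y\rangle-\tau\langle x,y\rangle\|_2\le Cr^2/t+r|x-y|/\sqrt t.$$
If $|X_u-X_w|=O(r)$, then $\langle Y_{i_1},\hat Y_{i_2}\rangle$ therefore has variance $O(i^4r^4/t)$. By Lemma 9(c), the variance in (10) is at most $Ci^4(1-\eta)^{-2i}\beta^2r^4/t$. Both bounds are summable against $L^{-i}$. ∎

### 6.3 Proof of Lemma 5

Set aside $M=\lfloor\epsilon'\Delta\rfloor$ disjoint blocks, and call the other vertices *free*. For a small enough constant $\epsilon'$, w.h.p. every vertex has at most $\epsilon\Delta/2$ block vertices at height at most $H$. Since $a+b>2$, it also has at least $\delta\Delta$ free neighbors, where $\delta=\delta(a,b)>0$. When treating a vertex $v$, we ignore the block containing it, if any. Write $h_u,\zeta_u$ for the coordinates of $X_u$ about $X_v$.

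**Step 1: a reference set.** Put $k=\lceil t\sqrt{\log\nu}\rceil$, so that $t\ll k\ll\Delta$. Split the first $\lfloor\delta\Delta\rfloor$ free neighbors of $v$ by index into groups of size $k$, discarding the remainder. Call a group $I$ *good* if no two of its members are close and, for all $y\in\mathbb R$ and $e\perp X_v$,
$$\sum_{w\in I}|h_w|\le C_1k,\qquad\sum_{w\in I}\langle\zeta_w,e\rangle^2\le C_1k|e|^2,\qquad\sum_{w\in I}|y+\langle\zeta_w,e\rangle|\ge\frac{k|y|}{C_1}.\tag{11}$$

Given $Z_v$ and the set of its neighbors, their points are independent and uniform in $\mathcal N(Z_v)$. We claim that for any constant $A$, a group is good with probability at least $1-e^{-Ak}$ if $C_1$ is large.

A close pair has probability $O(k^2\rho^{t/2})=e^{-\omega(k)}$. The first two bounds in (11) follow from exponential moments and a net of size $e^{O(t)}$. For the third, fix a unit vector $(y,e)$. Each term is below $\epsilon_2$ with probability $O(\epsilon_2)+o(1)$. So half the terms exceed $\epsilon_2$, except with probability $2^k(C\epsilon_2)^{k/2}$. A net of size $e^{O(t)}$ and the second bound extend this to all unit vectors. The claim follows.

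For a suitable $C_1=C_1(a,b)$, it follows that w.h.p. more than half the groups of every vertex are good. The groups depend only on $G$. Hence each $v$ has a group $I$ that is good in both configurations.

**Step 2: nearby vertices stay nearby.** Let $J_1$ consist of the free $u\ne v$ with $h_u\le H$ that are not close to a member of $I$ in either configuration. By Lemma 4(a), the last requirement excludes $o(\Delta)$ vertices. We show that all but $o(\Delta)$ members of $J_1$ satisfy $|X'_u-X'_v|\le C_2r$, for a constant $C_2$.

Take free vertices $u_1,w_1,\dots,u_j,w_j$ of height at most $H$, no two of them close. By Lemma 10 and Chebyshev's inequality, $\max_iW(u_i,w_i)\ge\frac12$ with probability $1-O(1/j)$ in each block. For a large constant $j$, this holds in at least half the blocks with probability $1-n^{-3}$. The expected number of such tuples, over all $v$, is $n^{1+o(1)}$. So w.h.p. it holds for all of them.

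For any free pair that is not close, the inequality
$$|N-\theta W|\le\beta r^2(D+A)/8$$
fails in a given block with probability $O(1/A)$. For a large constant $A$, w.h.p. it fails in at most $M/(5j)$ blocks, for every such pair and in each configuration.

Now take any $j$ members $u_i$ of $J_1$, no two close in $Z$, and distinct $w_i\in I$. For some $i$ and some block, we have $W\ge\frac12$ and the inequality holds in both configurations. Since $N$ and $W$ depend only on $G$,
$$|D-D'|\le(D+D'+2A)/4.$$
As $D\le3$, we get $D'=O(1)$.

By Lemma 9(c), $D=y^2/2+o(1)$ at distance $yr$, for fixed $y$. Also, $K_+^\ell$ is nonincreasing in the distance, because this is true of the measure of the intersection of two caps, and hence of convolutions of nonincreasing kernels. By Lemma 9(a), $D$ is therefore nondecreasing up to $o(1)$. So $D'=O(1)$ forces $|X'_{u_i}-X'_v|\le C_2r$.

Thus the members of $J_1$ violating this bound do not include $j$ vertices of which no two are close. By Lemma 4(a), there are $o(\Delta)$ of them. Remove them, and call the remaining set $J_2$.

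**Step 3: inner products agree on average.** Put $e_{uw}=\frac t{r^2}(\tau^2-\langle X_u,X_w\rangle)$. In local coordinates,
$$e_{uw}=\tau h_u+\langle X_u,X_v\rangle h_w-\langle\zeta_u,\zeta_w\rangle.\tag{12}$$
Fix a large constant $C_3$. Call a set $J$ of free vertices other than $v$ *admissible* in a configuration if:

- $|J|+\sum_{u\in J}|h_u|\le C_3\Delta$;
- its members lie within $C_3r$ of $X_v$, and none is close to a member of $I$;
- it obeys the bound of Lemma 4(a) on close vertices.

We claim that w.h.p., uniformly over $v$, sets $J$ admissible in both configurations, and $f,\hat f\in[-1,1]^I$,
$$\sum_{u\in J,\,w\in I}f_w(e_{uw}-e'_{uw})=o(k\Delta),\qquad\sum_{u,w\in I}\hat f_uf_w(e_{uw}-e'_{uw})=o(k^2).\tag{13}$$
By convexity, it suffices to treat sign vectors. Work in one configuration, and condition on $Z_v$ and the free points. In each block define the graph statistic
$$S_{uw}=\frac t{\beta r^2}\big(\kappa(\tau^2)W(u,w)-N(u,w)\big).$$
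Let $\tilde S_{uw}$ be its version with $\tilde N,\tilde W$. The difference is negligible in $L^1$. Lemmas 9 and 10 and Taylor's formula give
$$\mathbb E\tilde S_{uw}=c_ne_{uw}+o(1+e_{uw}^2/t),\qquad\mathbb E\tilde S_{uw}^2=O(t+e_{uw}^2),$$
where $c_n=\kappa'(\tau^2)/\beta\to1$ is deterministic.

We have $|h_u|,|h_w|,|\zeta_u|^2=O(t)$. So (11), (12) and admissibility give $\sum_{J\times I}e_{uw}^2=O(tk\Delta)$. By Lemma 10(a), each term has negligible covariance with all but $O(\Delta)+k\cdot o(\Delta/t)=o(k\Delta/t)$ others. The variance of $\sum f_w\tilde S_{uw}$ is therefore $o(k^2\Delta^2)$. It follows that
$$\sum_{J\times I}f_wS_{uw}=c_n\sum_{J\times I}f_we_{uw}+o(k\Delta)$$
with probability $1-o(1)$, uniformly. The median over the blocks satisfies this equation with probability $1-n^{-\omega(1)}$.

The number of admissible sets is at most $e^{2C_3\Delta}\prod_{u\ne v}(1+e^{-2\max(h_u,0)})$. By (4), this has expectation $n^{O(1)}$. So a union bound covers all choices of $v$, good groups, admissible sets and signs. The median is the same in both configurations, which proves the first part of (13).

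The second part follows in the same way. The diagonal terms cancel, $\sum_{I\times I}e_{uw}^2=O(tk^2)$, and each term has negligible covariance with all but $4k=o(k^2/t)$ others.

**Step 4: the displaced center.** By the third bound in (11) for $Z'$ and convex separation, there are weights $|f_w|\le C_1/k$ with $\sum f_w=1$ and $\sum f_w\zeta'_w=0$. Put
$$\xi=\sum f_w\zeta_w,\qquad\bar h=\sum f_wh_w,\qquad\bar h'=\sum f_wh'_w.$$
By (11), $|\xi|\le C_0:=C_1^{3/2}$ and $\bar h,\bar h'=O(1)$. Substitute (12) in (13). The second part gives $2\bar h-|\xi|^2=2\bar h'+o(1)$. The first part then gives
$$\sum_{u\in J}(h'_u-h_u^\xi)=o(\Delta)\tag{14}$$
for every $J$ admissible in both configurations.

By Lemma 4, all subsets of $J_2$ are admissible in $Z$, and $\sum_{J_2}|h^\xi_u|\le C_4\Delta$, with $C_4$ independent of $C_3$. The negative heights $h'_u$ also sum to $O(\Delta)$ in absolute value.

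Suppose that the positive heights $h'_u$ in $J_2$ sum to more than $(C_4+1)\Delta$. Each is $O(t)=o(\Delta)$. So some set of them has sum between $(C_4+1)\Delta$ and $(C_4+2)\Delta$. For large $C_3$, this set is admissible in both configurations, and it contradicts (14).

Hence all subsets of $J_2$ are admissible in $Z'$ as well. Apply (14) to the two subsets on which $h'_u-h^\xi_u$ has constant sign. We get $\sum_{J_2}|h'_u-h^\xi_u|=o(\Delta)$. At most $\epsilon\Delta/2+o(\Delta)$ vertices of height at most $H$ lie outside $J_2$, so the lemma follows. ∎

## 7 Resilient Connectivity of Random Annulus Graphs: Details

### 7.1 Proof of Lemma 6(a)

Fix the positions of a constant number $j$ of vertices, no two close. Replace the other vertices by a Poisson process, at the cost of a factor $O(\sqrt n)$ in probability.

By (2), the overlaps of the $j$ caps have measure $o(p)$. They contain more than $\epsilon\Delta/3$ points with probability $n^{-\omega(1)}$. The remaining parts of the caps are disjoint, and hence independent. Intersections of three half-spaces have VC dimension $O(t)$, so they induce $(C\Delta/t)^{O(t)}=n^{o(1)}$ subsets of $O(\Delta)$ points. By the Chernoff and Vapnik–Chervonenkis inequalities, each part has discrepancy above $\epsilon\Delta/3$ with probability at most $n^{-c}$, where $c$ does not depend on $j$.

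So all $j$ vertices are irregular with probability $O(n^{1/2-cj})$. The expected number of $j$-tuples within $4r$ of some vertex is at most $n(C4^t\Delta)^j=n^{1+o(1)}$, and conditioning on that extra vertex changes each count by at most one. For large $j$, w.h.p. no such tuple consists of irregular vertices of which no two are close. Lemma 4(a) now gives the claim. ∎

### 7.2 Proof of Lemma 6(b)

We turn a sparse cut into a Lipschitz function that avoids intermediate values at regular vertices. Inequality (3) will show that it cannot do so.

**Windows.** If $r\sqrt t\le1$, a *window* is a cap of angular radius $R=r\sqrt t$ centered at a point of a fixed maximal $r$-separated set. Otherwise the only window is $S^t$. There are $n^{O(1)}$ windows, and (3) holds on each with constant $Cr$.

From any point of a window, a step of length at most $r$ in a uniform direction stays in the window with probability at least $c$. This is clear within angle $R/2$ of the center. Elsewhere, by the spherical cosine rule, it suffices that the direction have inward component at least $C/\sqrt t$.

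Let $\psi$ be the tent function of height one on $[-\gamma/2,0]$. For $x$ in a window $\mathcal W$, we have $\int_{\mathcal W}\psi(h(x,\cdot))\,d\mu\ge cp$. Integrate the definition of regularity over the level sets of $\psi$, and use part (a). For small $\epsilon_0$, every regular $v$ in $\mathcal W$ satisfies
$$\sum_{u\text{ regular},\ X_u\in\mathcal W}\psi(h(X_v,X_u))\ge9\epsilon_0\Delta.\tag{15}$$

W.h.p. the cap of radius $2r$ about each window center contains at least $\Delta$ vertices. By (a), windows whose centers are within $2r$ of each other then share a regular vertex. The sphere is connected, so if some partition violates (b), then some window $\mathcal W$ meets both classes.

**A function describing the cut.** Take the smaller class within $\mathcal W$. Let $S$ be a connected component of the annulus graph on it, and let $s=|S|$. Define
$$\phi(x)=\frac1{\epsilon_0\Delta}\sum_{u\in S}\psi(h(x,X_u)).$$
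By (15), $\phi\ge8$ on $S$. At every other regular vertex of $\mathcal W$ we have $\phi\le1$, and there are at least $s$ such vertices.

The annulus graph on $S$ has minimum degree at least $8\epsilon_0\Delta$. By Lemma 4(a), we can choose $\lfloor ct^{3/4}\rfloor$ vertices of $S$, no two close. Their neighborhoods overlap pairwise in $O(\Delta t^{-3/4})$ vertices. For small $c$, inclusion–exclusion gives
$$s\ge c\Delta t^{3/4}.\tag{16}$$

**A small sample.** Keep each vertex of $S$ with probability $\Delta^{-3/4}$. Let $\hat\phi$ be the corresponding sum over the sample $S_0$, multiplied by $\Delta^{3/4}$. At each point, $\min(\hat\phi,8)$ and $\min(\phi,8)$ differ by more than $\frac12$ with probability at most $2e^{-c\Delta^{1/4}}$. Both vanish outside a set of measure $sp$ that contains $O(s\Delta)$ vertices.

We can therefore fix $S_0$ of size $O(s\Delta^{-3/4})$ for which they differ by at most $\frac12$, except on a set of measure at most $s/(n\Delta)$ containing at most $s/\Delta$ vertices.

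A maximal subset of $S$ with pairwise graph distances at least three has $O(s/\Delta)$ members. Every vertex of $S$ is within distance two of it. Since $S$ is connected, $S_0$ lies in a tree of the annulus graph with $j=O(s\Delta^{-3/4})$ vertices.

The expected number of $j$-vertex trees with a marked subset is at most
$$\binom nj j^{j-2}p^{j-1}2^j\le n(C\Delta)^j.$$
The positions of a marked tree and the choice of a window determine the three sets
$$A_1=\mathcal W\cap\{\hat\phi\ge7\},\qquad A_2=\mathcal W\cap\{\hat\phi\le2\},\qquad A_3=\mathcal W\cap\{2<\hat\phi<7\}.$$
The other vertices are independent of these sets. Apply Chernoff's bound and a union bound over all windows and all marked trees with $j\le n/4$. W.h.p. the number $n_i$ of vertices in $A_i$ always satisfies
$$\tfrac12n\mu(A_i)-C(j\log\Delta+\Delta)\le n_i\le2n\mu(A_i)+C(j\log\Delta+\Delta).\tag{17}$$
For our tree the error term is $o(s/\sqrt t)$, by (16) and $t\le\Delta$.

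**The contradiction.** We have $n_1,n_2\ge s/2$. By (17) and the approximation, both $\{\phi\ge6\}$ and $\{\phi\le3\}$ have measure at least $cs/n$ in $\mathcal W$.

Since $\nabla_xh=-\frac{\sqrt t}r\zeta$, we have $|\nabla\phi|\le C\frac{\sqrt t}r\Gamma$ almost everywhere. Apply (3) to $\phi$ clipped to $[3,6]$, and use Lemma 4(b):
$$\frac{cs}n\le C\sqrt t\,\Big(\mu\big(\mathcal W\cap\{3\le\phi\le6\}\big)+n^{-2}\Big).$$
Hence $\mu(A_3)\ge cs/(n\sqrt t)$, and (17) gives $n_3\ge cs/\sqrt t$. All but $s/\Delta$ of these vertices have $1<\phi<8$, so they are irregular.

A vertex with $\phi>1$ is within distance $r$ of at least $\epsilon_0\Delta$ members of $S$. By part (a) and double counting, only $o(s/t)$ irregular vertices have this property. This contradiction proves Lemma 6. ∎

## References

[1] E. Abbe, F. Baccelli, A. Sankararaman. Community detection on Euclidean random graphs. *Information and Inference*, 2021.

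[2] E. Abbe, A. Bandeira, G. Hall. Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory* 62, 2016.

[3] N. Alon, A. Naor. Approximating the cut-norm via Grothendieck's inequality. *SIAM J. Comput.* 35, 2006.

[4] K. Avrachenkov, B. R. V. Kumar, L. Leskelä. Community detection on block models with geometric kernels. arXiv:2403.02802.

[5] K. Bangachev, G. Bresler. Sandwiching random geometric graphs and Erdős–Rényi with applications: sharp thresholds, robust testing, and enumeration. arXiv:2408.00995.

[6] W. Beckner. Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$. *Proc. Natl. Acad. Sci. USA* 89, 1992.

[7] S. G. Bobkov. Spectral gap and concentration for some spherically symmetric probability measures. *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1807, 2003.

[8] A. Espuny Díaz, L. Lichev, A. Wesolek. On the local resilience of random geometric graphs with respect to connectivity and long cycles. arXiv:2406.09921.

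[9] M. Fernandez V, Y. Zhu. Spectral concentration and recovery in sparse high-dimensional random geometric graphs. arXiv:2607.14304.

[10] S. Galhotra, A. Mazumdar, S. Pal, B. Saha. The geometric block model. *AAAI*, 2018.

[11] S. Galhotra, A. Mazumdar, S. Pal, B. Saha. Connectivity in random annulus graphs and the geometric block model. arXiv:1804.05013.

[12] S. Galhotra, A. Mazumdar, S. Pal, B. Saha. Community recovery in the geometric block model. *J. Mach. Learn. Res.* 24, 2023.

[13] J. Gaudio, A. Jin. Exact recovery in the geometric SBM. arXiv:2512.22773.

[14] J. Gaudio, X. Niu, E. Wei. Exact community recovery in the geometric SBM. arXiv:2307.11196.

[15] M. Ledoux. Spectral gap, logarithmic Sobolev constant, and geometric bounds. *Surveys in Differential Geometry* IX, 2004.

[16] S. Li, T. Schramm. Spectral clustering in the Gaussian mixture block model. arXiv:2305.00979.

[17] S. Liu, S. Mohanty, T. Schramm, E. Yang. Testing thresholds for high-dimensional sparse random geometric graphs. *STOC*, 2022.

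[18] L. Massoulié. Community detection thresholds and the weak Ramanujan property. *STOC*, 2014.

[19] E. Mossel, J. Neeman, A. Sly. Consistency thresholds for the planted bisection model. *STOC*, 2015.

[20] A. A. Sapozhenko. On the number of connected subsets with given cardinality of the boundary in bipartite graphs. *Metody Diskret. Analiz.* 45, 1987.

[21] G. Szegő. *Orthogonal Polynomials*. American Mathematical Society, 4th edition, 1975.
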